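\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Rooted heat kernels are not uniform expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czyk and van Limbeek proved that the heat kernels of an infinite
connected graph of bounded degree never form an expander family. Their
argument passes through stationary random graphs, Poisson boundaries and the
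Connes--Feldman--Weiss theorem. We give a short, elementary and self-contained
proof. It applies to each root separately, and therefore also answers their
question about rooted graphs. The idea is to estimate in two ways the variance,
along the random walk, of a function with bounded Laplacian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An {\bf expander family} consists of larger and larger finite graphs, with a
common degree bound, in which every set containing at most half of the vertices
has a boundary at least proportional to its size. Benjamini predicted that the
balls of one infinite graph cannot behave in this way:

\begin{conj}[Benjamini]\label{conj:benjamini}
If $\G$ is an infinite connected graph of bounded degree and $\varepsilon>0$,
then there are a ball $B$ and a set $A$ in $\G$ with $|A\cap B|\le |B|/2$ and
$|\partial A\cap B|<\varepsilon|A\cap B|$.
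\end{conj}

A version for Cayley graphs goes back to \cite{Ben}. The conjecture holds for
graphs with Property A, because these are uniformly locally amenable
\cite{BNSWW}. More of its history can be found in \cite{FvL}, where
Fr\k{a}czyk and van Limbeek considered the problem with the uniform measures on
balls replaced by {\bf heat kernels}. These are the laws $\mu_o^n$ of the
position at time $n$ of the simple random walk started at a vertex $o$.

\begin{dfn}\label{dfn:expanding}
A probability measure $\mu$ on the vertices of $\G$ is \emph{$h$-expanding},
where $h>0$, if
$$\mu(\partial A)\ge h\,\mu(A)\qquad\text{whenever }\mu(A)\le\tfrac12 .$$
The heat kernel on the rooted graph $(\G,o)$ is \emph{expanding} if, for some
$h>0$, all the measures $\mu_o^n$ are $h$-expanding. The heat kernel on $\G$ is
\emph{expanding} if a single $h>0$ serves for all roots $o$.
\end{dfn}

\begin{rmk}
In this paper $\partial A$ is the set of all endpoints of edges joining $A$ to
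its complement. It contains the inner and the outer vertex boundary, so the
non-expansion results below hold for those two conventions as well. Loops and
multiple edges are permitted, so the lazy walk is covered too.
\end{rmk}

The main theorem of \cite{FvL} is the following.

\begin{thm}[Fr\k{a}czyk--van Limbeek]\label{thm:main}
No infinite connected graph of bounded degree has an expanding heat kernel.
\end{thm}

The only earlier proof that we know of is the original one. It takes a limit of
randomly rooted copies of $\G$ to obtain a stationary random graph in the sense
of Benjamini--Curien \cite{BC}. It then constructs a Poisson boundary for this
random graph, proves its amenability by Zimmer's method \cite{Zim}, and obtains
sets with small boundary from the Connes--Feldman--Weiss theorem \cite{CFW}.
Control of the root is lost in the limit, and \cite[Question 1.6]{FvL} asks
whether the heat kernel can be expanding from one fixed root. For balls this
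does happen \cite[Example 1.5]{FvL}. Our proof shows that for heat kernels it
does not:

\begin{thm}\label{thm:rooted}
Let $\G$ be an infinite connected graph of bounded degree, let $o$ be any vertex
and let $h>0$. Then $\mu_o^n$ fails to be $h$-expanding for infinitely many $n$.
\end{thm}

This contains Theorem \ref{thm:main}. Applied to each realization, it also gives
the corresponding result for stationary random graphs \cite[Theorem 1.7]{FvL}.
We do not recover the stationary hyperfiniteness proved in \cite{FvL}, and we
make no claim about Conjecture \ref{conj:benjamini}.

\subsection*{Functions with bounded Laplacian}
Let $(X_n)$ be the walk started at $o$, and let $f$ be a bounded function whose
Laplacian is at most $2$ in absolute value. If the heat kernel is expanding, then
a large variance of $f(X_n)$ would be forced to grow exponentially with $n$,
which is impossible for bounded $f$. So the variance stays below a constant that
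does not depend on $f$ (Proposition \ref{prop:upper}). On an infinite graph,
however, we can choose $f$ so that its Laplacian is almost $1$ on a large ball
around $o$. As long as the walk is in that ball, $f(X_n)+n$ is almost a
martingale, and backtracking steps make its variance grow at least linearly
(Proposition \ref{prop:lower}).

The tools are classical. Lemma \ref{lem:cheeger} is Cheeger's inequality for
vertex boundaries, in the form studied by Alon \cite{Alon} and
Bobkov--Houdr\'e--Tetali \cite{BHT}, and we include the usual proof. Following
the variance along a Markov semigroup is a standard technique \cite{BGL}. In
particular, the principle that a Poincar\'e inequality makes variances change at
a definite rate under the heat flow appears, in Euclidean space, in work of
Klartag--Ordentlich \cite[Theorem 1.1]{KO}. Our test function comes from the
density argument used to prove von Neumann's ergodic theorem, and the martingale
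attached to it is Dynkin's. Related lower bounds, for the variance of hitting
times, are given by Chiclana \cite{Chi}. What is new here, as far as we know, is
the way these tools are combined, and Theorem \ref{thm:rooted}.

\subsection{Outline of the paper}
Section \ref{sec:upper} derives the upper bound on the variance from expansion.
Section \ref{sec:lower} constructs functions of large variance on any infinite
graph. Section \ref{sec:proof} compares the two estimates. None of the cited
results is needed in the proofs.

\section{Expanding heat kernels and variance}\label{sec:upper}

\subsection{Notation}
From now on $\G$ is a connected graph with degrees at most $d$, and
$(X_n)_{n\ge0}$ is the simple random walk with $X_0=o$. Let $e(x,y)$ be the
number of edges between $x$ and $y$, so that $\deg(x)=\sum_y e(x,y)$. The walk
moves from $x$ to $y$ with probability $e(x,y)/\deg(x)$, which is at least $1/d$
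if $x$ and $y$ are adjacent. The {\bf Laplacian} and the {\bf oscillation} of
$f\colon\G\to\bbR$ are
$$\Delta f(x):=\sum_y\frac{e(x,y)}{\deg(x)}\bigl(f(x)-f(y)\bigr),
\qquad
\osc f(x):=\max_{B(x,1)}f-\min_{B(x,1)}f,$$
where $B(x,r)$ is the closed ball. Note that $x\in\partial A$ exactly when
$B(x,1)$ meets both $A$ and its complement. We write $\sd(Y):=\sqrt{\Var(Y)}$
for the standard deviation, which satisfies the triangle inequality.

\subsection{Cheeger's inequality}

\begin{lem}\label{lem:cheeger}
Let $0<h\le1$ and let $\mu$ be a finitely supported $h$-expanding probability
measure on $\G$. Then every $f\colon\G\to\bbR$ satisfies
$$\Var_\mu(f)\le\frac{16}{h^2}\int(\osc f)^2\,d\mu .$$
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$. After subtracting a median, we may
assume that $\{f>0\}$ and $\{f<0\}$ both have measure at most $\frac12$. Put
$u:=f|f|$, and let $A_t:=\{u>t\}$ for $t>0$ and $A_t:=\{u<t\}$ for $t<0$. Each
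$A_t$ has measure at most $\frac12$, and $x\in\partial A_t$ only if $t$ lies
between the minimum and the maximum of $u$ on $B(x,1)$. Therefore
$$h\|f\|^2=h\int_{\bbR}\mu(A_t)\,dt\le\int_{\bbR}\mu(\partial A_t)\,dt
\le\int\osc u\,d\mu .$$
The function $s\mapsto s|s|$ has derivative $2|s|$, so
$\osc u\le2(|f|+\osc f)\osc f$. By Cauchy--Schwarz,
$$h\|f\|^2\le2\bigl(\|f\|+\|\osc f\|\bigr)\|\osc f\| .$$
Either $\|f\|\le\|\osc f\|$, or the right-hand side is at most
$4\|f\|\,\|\osc f\|$. In both cases $\|f\|\le\frac4h\|\osc f\|$, and
$\Var_\mu(f)\le\|f\|^2$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $0<h\le 1$, and suppose that $\mu_o^n$ is $h$-expanding for all $n\ge n_0$.
Then for every bounded $f\colon\G\to\bbR$ and every $n\ge n_0$,
$$\sd\bigl(f(X_n)\bigr)\le\frac{192\,d}{h^2}\,\|\Delta f\|_\infty .$$
\end{prop}

\begin{proof}
Set $a:=\|\Delta f\|_\infty$, $\sigma_n:=\sd(f(X_n))$ and
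$\sigma:=\sup_{n\ge n_0}\sigma_n$. Since $f$ is bounded, $\sigma$ is finite. Fix
$n\ge n_0$ and consider the increment $Z:=f(X_{n+1})-f(X_n)$. We have
$\bbE[Z\mid X_n]=-\Delta f(X_n)$, and hence
\begin{equation}\label{eq:drift}
|\bbE Z|\le a,\qquad
\bigl|\Cov(f(X_n),Z)\bigr|=\bigl|\Cov(f(X_n),\Delta f(X_n))\bigr|\le a\sigma .
\end{equation}
The walk visits each neighbor of $X_n$ at the next step with probability at
least $1/d$, so
$$\bigl(\osc f(X_n)\bigr)^2\le4\max_{y\sim X_n}\bigl(f(y)-f(X_n)\bigr)^2
\le4d\,\bbE[Z^2\mid X_n].$$
Lemma \ref{lem:cheeger}, applied to $\mu_o^n$, now gives
\begin{equation}\label{eq:gain}
\bbE Z^2\ge c\,\sigma_n^2,\qquad\text{where } c:=\frac{h^2}{64d}.
\end{equation}
Expanding the variance of $f(X_{n+1})=f(X_n)+Z$ and using \eqref{eq:drift} and
\eqref{eq:gain}, we find
\begin{align*}
\sigma^2\ge\sigma_{n+1}^2
&=\sigma_n^2+2\Cov(f(X_n),Z)+\bbE Z^2-(\bbE Z)^2\\
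&\ge(1+c)\sigma_n^2-2a\sigma-a^2 .
\end{align*}
Taking the supremum over $n\ge n_0$ yields $c\sigma^2\le2a\sigma+a^2$. Either
$\sigma\le a$, or $c\sigma^2\le3a\sigma$. Since $c\le1$, in both cases
$\sigma\le3a/c$.
\end{proof}

\section{Functions of large variance on infinite graphs}\label{sec:lower}

This section makes no expansion hypothesis. It is the only place where the graph
needs to be infinite.

\begin{prop}\label{prop:lower}
Suppose that $\G$ is infinite. For every integer $m\ge1$ there is a bounded
function $f\colon\G\to\bbR$ such that
$$\|\Delta f\|_\infty\le2\qquad\text{and}\qquad
\sd\bigl(f(X_{2m})\bigr)\ge\sqrt{m/d}-1 .$$
\end{prop}

\begin{proof}
On the Hilbert space $\ell^2(\G,\deg)$, the Laplacian is bounded and
self-adjoint, with
$$\langle\Delta f,f\rangle=\frac12\sum_{x,y}e(x,y)\bigl(f(x)-f(y)\bigr)^2 .$$
A function in its kernel is constant because $\G$ is connected, and is then zero
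because $\G$ is infinite. So $\Delta$ has dense range. The norm of
$\ell^2(\G,\deg)$ dominates the supremum norm, and the ball $B(o,2m)$ is finite.
Hence there is a bounded function $f$ with
$$\bigl\|\Delta f-\mathbf 1_{B(o,2m)}\bigr\|_\infty\le\frac1{2m}.$$
In particular $\|\Delta f\|_\infty\le2$. The walk cannot leave $B(o,2m)$ in its
first $2m$ steps, so
\begin{equation}\label{eq:one}
|\Delta f(X_j)-1|\le\frac1{2m}\le\frac12\qquad\text{for }0\le j\le2m .
\end{equation}

Consider the martingale
$$M_k:=f(X_k)+\sum_{j=0}^{k-1}\Delta f(X_j),$$
whose initial value $M_0=f(o)$ is deterministic. Let $0\le k\le2m-2$. With
probability at least $1/d$ the walk backtracks, meaning that $X_{k+2}=X_k$. On
this event \eqref{eq:one} gives
$$M_{k+2}-M_k=\Delta f(X_k)+\Delta f(X_{k+1})\ge1 .$$
Martingale increments are orthogonal, so
$$\Var(M_{2m})=\sum_{i=0}^{m-1}\bbE\bigl[(M_{2i+2}-M_{2i})^2\bigr]\ge\frac md .$$
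Finally, \eqref{eq:one} shows that $|M_{2m}-f(X_{2m})-2m|\le1$. Therefore
$\sd(f(X_{2m}))\ge\sd(M_{2m})-1\ge\sqrt{m/d}-1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
Suppose that $\mu_o^n$ is $h$-expanding for all $n\ge n_0$. Decreasing $h$
preserves this property, so we may assume that $h\le1$. For $m>n_0$, take $f$
from Proposition \ref{prop:lower} and apply Proposition \ref{prop:upper} to it at
time $2m$. We obtain
$$\sqrt{m/d}-1\le\sd\bigl(f(X_{2m})\bigr)\le\frac{384\,d}{h^2},$$
which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the heat kernel on $\G$ were expanding, then for some $h>0$ and any vertex $o$
all the measures $\mu_o^n$ would be $h$-expanding. Theorem \ref{thm:rooted} rules
this out.
\end{proof}

\end{document}
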